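\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[equation]{Example}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}
\def\g{\mathfrak g}\def\fk{\mathfrak k}\def\s{\mathfrak s}\def\fl{\mathfrak l}
\def\m{\mathfrak m}\def\n{\mathfrak n}\def\fu{\mathfrak u}\def\q{\mathfrak q}
\def\fc{\mathfrak c}\def\fa{\mathfrak a}\def\h{\mathfrak h}\def\z{\mathfrak z}
\def\e{\mathbf e}\def\sH{\mathsf H}\def\cH{\mathcal H}\def\cF{\mathcal F}
\def\cR{\mathcal R}\def\sK{\mathscr K}\def\wT{\widetilde T}
\def\bw{{\textstyle\bigwedge}}
\newcommand{\pair}[1]{\langle #1,\alpha^\vee\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\res}{res}
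\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\re}{Re}

\title[Intertwining operators on cohomology]{An exact formula for intertwining operators on the cohomology of induced representations of real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any real reductive group, and consider a cohomological representation of $G$ induced from an essentially unitary representation of a Levi subgroup. We compute the map that the standard intertwining operator induces on relative Lie algebra cohomology, in all degrees and with no undetermined constant. The result covers all maximal parabolic subgroups, and other parabolic subgroups under a sign condition. At a hyper-critical point the map is exactly a ratio of local $L$-factors. In particular, the rational number in the theorem of Raghuram and Zou is $\pm1$. At other points the map is an explicit multiple of the product with an Euler form, or of its adjoint. It then vanishes for tempered data and for complex groups, but not in general.
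\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Eisenstein cohomology yields rationality theorems for ratios of critical $L$-values once a local question has been answered: what does the archimedean intertwining operator do to relative Lie algebra cohomology? Raghuram and Zou \cite[Theorem 8.3]{RZ} treat a complex group, a maximal parabolic subgroup, and an essentially tempered cohomological representation $\tau$ of its Levi subgroup. They assume that the point of evaluation $s_0$ is \emph{hyper-critical}: both $js_0$ and $1+js_0$ are critical for each Langlands--Shahidi factor $L(s,\tau,r_j)$. For prescribed generators of the cohomology in bottom degree they prove
\begin{equation}\label{eq:RZ}
T_{\rm st}^\bullet(s_0)[J_\chi]=a\prod_j\frac{L(js_0,\tau,r_j)}{L(1+js_0,\tau,r_j)}\,[J_{\tilde\chi}]
\end{equation}
with an undetermined $a\in\Q^\times$. This article determines $a$. It also computes the map for all real groups, all essentially unitary data and all degrees, at critical and non-critical points.

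\medskip

Let $P=LN$ be a parabolic subgroup of a real reductive group $G$, with opposite $Q$. We absorb the point of evaluation into $\tau$, so that the operator is $T:I_P(\tau)\to I_Q(\tau)$. Suppose that $\tau$ is essentially unitary and that $I_P(\tau)$ has cohomology. By Vogan--Zuckerman theory, $\tau$ comes from a character of a subgroup $M\subset L$. The cohomology on both sides is identified with spaces of invariant forms for $M$, using the generators of Kostant and Delorme. The infinitesimal character $\Lambda$ cuts out two subspaces $\n^+$ and $\n^-$ of $\n$. They are spanned by the root vectors for which $\Lambda$ is positive, respectively negative, on both $\alpha^\vee$ and $\bar\alpha^\vee$. If $P$ is maximal, at least one of them is zero.

Theorem \ref{thm:main} says that for $\n^-=0$ the operator is holomorphic and acts by
\begin{equation}\label{eq:intro}
T^\bullet(\eta)=\prod_{\alpha\in\Phi(\n),\ \pair{\Lambda}>0}\frac{2\pi}{\pair{\Lambda}}\ \cdot\ \eta\wedge\e .
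\end{equation}
Here $\e$ is, up to an explicit sign, the Euler form of the bundle defined by $\n^+$ on the symmetric space of $M$. For $\n^+=0$ there is a companion formula, with the adjoint of $\wedge\e$. The point is hyper-critical exactly when $\n^+=\n^-=0$. Then $\e=1$, and the product in \eqref{eq:intro} equals the ratio of $L$-factors. For tempered $\tau$ and for complex $G$, the map on cohomology is zero at every other point (Corollary \ref{cor:van}). Example \ref{ex} shows that the Euler form does contribute in general.

\medskip

For tempered data on ${\rm GL}_N(\R)$, rationality of the scalar is due to Harder \cite{H2}, and its evaluation to Weselmann \cite[Chapter 9]{HR}. The case $N=3$ is due to Harder and Zagier \cite{H1}. Rationality results for ${\rm GL}_N(\C)$ and for even orthogonal groups are in \cite{R} and \cite{BR}. HosseiniJafari \cite{HJ} characterizes hyper-criticality by Kostant degrees for tempered data on split groups. He shows that at real places it occurs in types $A$, $D$ and $E_6$. Our Lemma \ref{lem:crit} extends the root criterion of \cite{RZ,HJ} to the present setting. Mundy \cite{Mu} studies a non-critical case in real rank one by cohomological induction from ${\rm SL}_2(\R)$.

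\medskip

The proof has three steps. A geometric argument shows that the map is zero unless the compact centre of $M$ acts trivially on $\n^\pm$. If it does act trivially, cohomological induction and minimal $K$-types reduce the problem to a degenerate principal series of a smaller group. There we tensor with finite-dimensional representations, an idea taken from Vogan and Wallach \cite{VW}. This shows that the answer is inversely proportional to the dimension of the coefficient module. Letting the highest weight go to infinity leaves a Gaussian integral, whose value is the Euler form.

\medskip

Raghuram and Zou record Harder's hope that the number $a$ has a simple form. By Corollary \ref{cor:sign} it is an explicit sign. We leave one case untreated: a non-maximal $P$ for which $\n^+$ and $\n^-$ are both nonzero. This case does not occur at hyper-critical points, nor for exponents in the closed positive or negative chamber.

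\section{\bf Preliminaries}

\subsection{Basic notations}
Let $\mathbf G$ be a connected reductive group over $\R$ and $G=\mathbf G(\R)^\circ$. Fix a Cartan involution $\theta$ and put $K=G^\theta$. Gothic letters denote complex Lie algebras, a subscript $0$ their real forms, and a bar conjugation with respect to $\g_0$. Write $\g=\fk\oplus\s$ and $\pr=(1-\theta)/2$. For a $\theta$-stable subgroup $L$ put $K_L=K\cap L$ and $\s_L=\s\cap\fl$.

Fix an invariant form $B$ such that $(X,Y)=-B(X,\theta\bar Y)$ is positive definite. Finite-dimensional modules carry inner products for which $\fk_0$ is skew and $\s_0$ is self-adjoint. Cartan subalgebras are $\theta$-stable and defined over $\R$, so roots satisfy $\bar\alpha=-\theta\alpha$. We write $\Phi(\mathfrak v)$ for the roots in a subspace $\mathfrak v$, and $\rho(\mathfrak v)$ for their half-sum.

Normalize root vectors, up to a phase, by $[X_\alpha,-\theta\bar X_\alpha]=\alpha^\vee$. Declaring them orthonormal fixes a measure on the real points of any conjugation-stable sum of root spaces. We use these measures throughout. For a complex group they are the measures $2\,dx\,dy$ of \cite{RZ}.

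Our results apply to $\mathbf G(\R)$ by restriction to $G$, one irreducible summand of the inducing representation at a time. Enlarging $K$ by the split centre only removes an exterior algebra factor from all complexes.

\subsection{Parabolic induction}
Let $P=LN$ be a parabolic subgroup of $G$ with $L$ $\theta$-stable, and put $Q=\theta P$. The letter $R$ stands for $P$ or $Q$, with nilradical $\n_R$ and modulus character $\delta_R$. Put $\rho_P=\rho(\n)$, and let $\fa_L$ be the split centre of $\fl$. For an irreducible admissible representation $\tau$ of $L$ and $\nu\in\fa_L^*$, put $\tau_\nu=\tau\otimes e^\nu$.

Let $I_R(\tau_\nu)$ be the space of $K$-finite vectors in the normalized induced representation. Restriction of functions to $K$ identifies all these spaces. The standard operator
\[
T(\nu):I_P(\tau_\nu)\to I_Q(\tau_\nu),\qquad (T(\nu)f)(g)=\int_{\theta N}f(ug)\,du,
\]
is therefore a meromorphic family of endomorphisms of one space.

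Write $u\in N\exp(\sH(u))k(u)$ with $\sH(u)\in\s_{L,0}$ and $k(u)\in K$. Let $\mu$ be a $P$-dominant algebraic character of $L$. Let $E_\mu$ be the irreducible module containing a unit $P$-eigenvector $v_\mu$ of weight $\mu$. Since $(u^{-1}v_\mu,v_\mu)=1$ for $u\in\theta N$, we have
\begin{equation}\label{eq:H}
e^{\mu(\sH(u))}=\|u^{-1}v_\mu\|^{-1}=(k(u)v_\mu,v_\mu)\le 1 .
\end{equation}
Take $\gamma=2\rho_P$. Then $\gamma(\sH(u))$ is proper on $\theta N$, and negative for $u\ne1$. For $u=\exp(-\theta X)$ with $X=\sum x_\alpha X_\alpha\in\n_0$, formula \eqref{eq:H} gives
\begin{equation}\label{eq:q}
2\gamma(\sH(u))=-q(X)+O(|X|^3),\qquad q(X)=\sum_{\alpha\in\Phi(\n)}\pair{\gamma}|x_\alpha|^2 .
\end{equation}

Let $\hat\n$ be the nilradical of the dual parabolic subalgebra, and put
\[
r(\tau)=L(0,\tau,\hat\n)/L(1,\tau,\hat\n).
\]
The $L$-factor is formed with the Langlands parameter of any irreducible representation of the full real Levi subgroup that contains $\tau$. It does not depend on this choice.

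\subsection{Results from representation theory}
We use the following known facts.

\smallskip
\noindent{\bf (F1)} \cite[Chapter 6]{V}. An irreducible representation with regular infinitesimal character is the unique irreducible quotient of a standard module. The latter is induced from a relative discrete series with weakly dominant exponent. Its minimal $K$-types have multiplicity one and lie in the quotient. For any strictly dominant exponent, the long intertwining operator is nonzero on each minimal $K$-type.

\smallskip
\noindent{\bf (F2)} \cite{SV}, especially Theorem 6.19. Let the infinitesimal character $\Lambda$ be regular. A standard module is irreducible if there is no real root and $\Lambda$ has the same sign on $\alpha^\vee$ and $\theta\alpha^\vee$ for all integral complex roots $\alpha$. Also, $I_P(\tau)$ is irreducible if no coroot of $\n$ is integral on $\Lambda$.

\smallskip
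\noindent{\bf (F3)} \cite[Theorem 2.1 and \S3]{A1}. Let $T_\beta(z)$ be the operator between adjacent parabolic subgroups, for a unitary relative discrete series twisted by an exponent with coordinate $z$ along the root $\beta$. Let $r_\beta(z)$ be the corresponding ratio of $L$-factors. Then $r_\beta^{-1}T_\beta$ has rational $K$-finite matrix coefficients. For imaginary $z$ it is a fixed multiple of a unitary operator. For $\re z>0$ the function $r_\beta$ has no zero or pole.

\smallskip
\noindent{\bf (F4)} Let $\q'=\g'\oplus\fu'$ be a $\theta$-stable parabolic subalgebra, with Levi subgroup $G'$. Put $K'=K_{G'}$ and $d=\dim(\fu'\cap\s)$. Let $\cR$ be cohomological induction in degree $\dim(\fu'\cap\fk)$, normalized so that $\cR(\C_\lambda)=A_{\q'}(\lambda)$. Let $Y$ be an irreducible $(\g',K')$-module in the good range.
\begin{itemize}
\item[(a)] $\cR(Y)$ is irreducible, and for $X$ of finite length with an infinitesimal character,
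$\Hom_{\g,K}(X,\cR(Y))=\Hom_{\g',K'}(H^d(\fu',X),Y)$ \cite[Chapter VIII]{KV}.
\item[(b)] The minimal $K$-types of $\cR(Y)$ have highest weights $\mu+2\rho(\fu'\cap\s)$, where $\mu$ is the highest weight of a minimal $K'$-type of $Y$ \cite[Theorem 10.44]{KV}.
\item[(c)] The Langlands parameter $\varphi$ of $\cR(Y)$ is that of $Y$ followed by the standard embedding ${}^LG'\to{}^LG$; see \cite[Chapter XI]{KV}, \cite[\S10.2]{MR} and \cite[\S5]{A2}. In particular $\hat\g\circ\varphi$ is the sum of $\hat\g'\circ\varphi_Y$ and the representation of $W_\R$ induced from $\C^\times$ acting on $\hat\fu'$.
\end{itemize}

\section{\bf Cohomological representations}

\subsection{The inducing data}
Fix an irreducible algebraic representation $E$ of $\mathbf G_\C$ and put $W=\bw^\bullet\s\otimes E$. The cohomology $H^\bullet(X)=H^\bullet(\g,K;X\otimes E^*)$ is computed by the complex $\Hom_K(W,X)$. Our standing hypothesis is:
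\begin{center}
\emph{$\tau_{-\nu_0}$ is unitary for some real $\nu_0\in\fa_L^*$, and $H^\bullet(I_P(\tau))\neq0$.}
\end{center}

By Delorme's lemma \cite[III.3.3]{BW}, $\tau$ has cohomology with coefficients in the dual of an irreducible finite-dimensional module $F$. By \cite[Theorem 5.6]{VZ}, $\tau|_{L^\circ}$ contains a module $A_{\q_L}(\lambda_L)$. Here $\q_L=\m\oplus\fu_L$ is a $\theta$-stable parabolic subalgebra of $\fl$. The highest weight $\lambda_L$ of $F$ is a character of $\m$, and $\lambda_L-\nu_0$ vanishes on $\m\cap\s$.

Choose $\q_L$ so that $\m$ has no compact simple ideal. It is then unique up to $K_L^\circ$-conjugacy, and $\tau$ is essentially tempered exactly when $\m$ is abelian. Let $M$ be the normalizer of $\q_L$ in $L$. The group $\pi_0(L)$ is abelian, and $\lambda_L$ extends to $M$, being an algebraic character times $\delta_P^{-1/2}$. By Clifford theory, $\tau$ is induced from an extension $\tau_1$ of $A_{\q_L}(\lambda_L)$ to $L_1=ML^\circ$.

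Let $\z$ be the intersection of $\fk$ with the centre of $\m$. Let $x\in i\z_0$ be any element that is positive on $\fu_L$, and put $\kappa=(\lambda_L+2\rho(\fu_L\cap\s))(x)$. The \emph{level} of a $K_L^\circ$-type or $K$-type is its largest $x$-eigenvalue. By \cite[Theorem 5.3]{VZ}:
\begin{equation}\label{eq:level}
\begin{gathered}
\text{$\tau_1$ has one $K_L^\circ$-type of level $\kappa$, whose $\kappa$-eigenspace is a line $\C t$;}\\
\text{all other $K_L^\circ$-types of $\tau_1$ have larger level.}
\end{gathered}
\end{equation}
Let $t^*$ be the linear form on $\tau$ given by orthogonal projection to $\C t$, with $t^*(t)=1$.

\subsection{The roots of $\n$}
Take a maximally split Cartan subalgebra $\h$ of $\m$. Choose positive roots for $\m$ compatible with a minimal parabolic subgroup of $M$, with half-sum $\rho_M$. Put
\[
\Lambda=\lambda_L+\rho(\fu_L)+\rho_M .
\]
This is the infinitesimal character of $\tau$, and hence of $E$. It defines a positive system for $\g$, with half-sum $\rho$, for which $E$ has highest weight $\lambda=\Lambda-\rho$.

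A simple root of $\m$ satisfies $\pair{\Lambda}=1$. It is therefore simple for $\g$ and orthogonal to $\lambda$. So $\m$ and the positive root spaces span a parabolic subalgebra $\q=\m\oplus\fu$ of $\g$, and a unit highest weight vector $v\in E$ spans a $\q$-stable line.

Sorting the roots of $\n$ by the signs of $\langle\Lambda,\alpha^\vee\rangle$ and $\langle\Lambda,\bar\alpha^\vee\rangle$ gives an $M$-stable decomposition
\[
\n=\n^+\oplus\n^-\oplus\fc\oplus\bar\fc ,
\]
with signs $(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$ respectively. Thus
\[
\fu\cap\n_P=\fc\oplus\n^+,\qquad \fu\cap\n_Q=\theta\fc\oplus\theta\n^-,\qquad
\fu':=\fu\cap\theta\fu=\fu_L\oplus\fc\oplus\theta\fc .
\]

\begin{lemma}\label{lem:unmixed}
If $\nu_0$ is weakly $P$-dominant then $\n^-=0$. If $-\nu_0$ is weakly $P$-dominant then $\n^+=0$. In particular $\n^+=0$ or $\n^-=0$ when $P$ is maximal.
\end{lemma}
\begin{proof}
The sum of the coroots of $\n^\pm$ is central in $\m$ and lies in $\s$. It is therefore killed by $\rho_M$, by $\rho(\fu_L)$ and by $\lambda_L-\nu_0$. So $\Lambda$ and $\nu_0$ agree on it.
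\end{proof}

\emph{Except in Lemma \ref{lem:crit}, we assume from now on that $\n^+=0$ or $\n^-=0$.} Put $\n'=\n^+\oplus\n^-$ and $n=\dim\n'$.

\subsection{Generators in cohomology}
Orient $\n'_0$. Let $b'\in\bw^n\s$ be the image under $\pr$ of the positive generator of $\bw^n\n'_0$ of volume one. Let $b$ be any generator of $\bw^{\rm top}(\fu'\cap\s)$. Put
\[
(b_P,b_Q)=(b'\wedge b,\ b)\ \text{ if }\n^-=0,\qquad (b_P,b_Q)=(b,\ b'\wedge b)\ \text{ if }\n^+=0 .
\]
Then $b_R$ spans the top exterior power of $(\fu_L\cap\s)\oplus\pr(\fu\cap\n_R)$.

Put $W_R=\bw^\bullet\s_M\wedge b_R\otimes v\subset W$. Let $\cH_R$ be the space of forms $\eta\in\bw^\bullet\s_M^*$ for which the map $\xi\wedge b_R\otimes v\mapsto\eta(\xi)t$ is $K_M$-equivariant. For a cochain $\omega\in\Hom_K(W,I_R(\tau))$ define $\sK_R\omega\in\cH_R$ by
\[
(\sK_R\omega)(\xi)=t^*\big(\omega(\xi\wedge b_R\otimes v)(1)\big).
\]

\begin{lemma}\label{lem:gen}
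The map $\sK_R$ induces an isomorphism $H^\bullet(I_R(\tau))\to\cH_R$. The class corresponding to $\eta$ has a representative $\omega_\eta$ with the following properties. The functions $\omega_\eta(w)$ take values on $K$ in the $K_L$-span of $t$. Moreover $t^*(\omega_\eta(w)(k))=\eta(\xi)$, where $\xi\wedge b_R\otimes v$ is the orthogonal projection of $kw$ to $W_R$. In particular $\omega_\eta(w)=0$ if $Kw\perp W_R$.
\end{lemma}
\begin{proof}
Evaluation at $1$, together with $\pr:\s_L\oplus\n_R\simeq\s$, identifies the complex with
\[
\Hom_{K_L}\big(\bw^\bullet\s_L\otimes\bw^\bullet\n_R\otimes E,\ \tau\otimes\delta_R^{1/2}\big).
\]
The line $\bw^{\rm top}(\fu\cap\n_R)\otimes v$ has weight $\lambda_L+\rho(\n_R)$. By Kostant's theorem, the $\fl$-module $F_R$ that it generates occurs once in $\bw^\bullet\n_R\otimes E$. So $F_R$ is an orthogonal direct summand of the Koszul complex. The other constituents of $H_\bullet(\n_R,E)$ have different infinitesimal characters and contribute nothing.

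The summand $\Hom_{K_L}(\bw^\bullet\s_L\otimes F_R,\tau\otimes\delta_R^{1/2})$ has zero differential \cite[II.3.1]{BW}. The largest $x$-eigenvalue on $\bw^\bullet\s_L\otimes F_R$ is $\kappa$, with eigenspace $W_R$. By \eqref{eq:level} and Frobenius reciprocity, the maps in this summand take values in the $K_L$-span of $t$. By highest weight theory they correspond bijectively to the $K_M$-maps $W_R\to\C t$. These maps are the cocycles $\omega_\eta$.
\end{proof}

Define a meromorphic family of linear maps
\[
\wT(\nu):\cH_P\to\cH_Q,\qquad \wT(\nu)\eta=\sK_Q(T(\nu)\circ\omega_\eta).
\]
If $T$ is holomorphic at $0$, then $\wT(0)$ is the map $T^\bullet$ that it induces on cohomology. More generally, if $s^kT(s\gamma)$ is holomorphic at $s=0$, its value there is an intertwining operator, and it induces $\lim_{s\to0}s^k\wT(s\gamma)$.

\subsection{The Euler form}
For $S\in\s_{M,0}$ let $\vartheta(S)$ be the symmetric matrix of $\ad S$ in an oriented orthonormal basis of $\n'_0$. So $\vartheta$ is a matrix of one-forms, and $(\vartheta\wedge\vartheta)(S,S')=\ad[S,S']$. Put
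\[
\e=\Pf\big(\vartheta\wedge\vartheta/2\pi\big)\in\bw^n\s_M^* ,
\]
with $\e=1$ for $n=0$ and $\e=0$ for $n$ odd. This is $(-1)^{n/2}$ times the Euler form of the homogeneous bundle on $M/K_M$ with fibre $\n'_0$. Let $\iota_\e$ be the adjoint of the operator $\eta\mapsto\eta\wedge\e$. Wick's formula for Gaussian moments gives
\begin{equation}\label{eq:wick}
\int_{\R^n}e^{-|y|^2}\,(\vartheta y)_1\wedge\dots\wedge(\vartheta y)_n\,dy=\pi^n\e .
\end{equation}

\begin{lemma}\label{lem:e0}
Let $n>0$. If $\m$ is abelian, or if $[\z,\n']\neq0$, then $\e=0$.
\end{lemma}
\begin{proof}
In the first case $\vartheta\wedge\vartheta=0$. In the second, take $z\in\z_0$ acting nontrivially. The operator $\ad z$ is skew and commutes with each $\vartheta(S)$. Hence all the vectors $\vartheta(S)y$ are orthogonal to $[z,y]$, and the integrand in \eqref{eq:wick} vanishes.
\end{proof}

\section{\bf $L$-functions and criticality}

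Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$ and $p_\alpha=\pair{\Lambda+\nu}$. By \cite[Theorem 6.16]{VZ}, the Langlands data of $\tau$ are attached to $\h$ and $\Lambda$. Therefore
\begin{equation}\label{eq:L}
L(s,\tau_\nu,\hat\n)=\prod_{\{\alpha\ne\bar\alpha\}}\Gamma_\C\big(s+\max(p_\alpha,p_{\bar\alpha})\big)\prod_{\alpha=\bar\alpha}\Gamma_\R(s+p_\alpha+\epsilon_\alpha)
\end{equation}
with $\epsilon_\alpha\in\{0,1\}$. The products run over the conjugation orbits in $\Phi(\n)$, and the maximum refers to real parts. The factor for the dual of $\hat\n$ is obtained by negating every $p_\alpha$. The summand $\fc\oplus\bar\fc$ contributes to $r(\tau_\nu)$ the factor
\begin{equation}\label{eq:c}
c(\nu)=\prod_{\alpha\in\Phi(\fc)}\frac{2\pi}{\pair{\Lambda+\nu}} .
\end{equation}

Call $\tau$ \emph{hyper-critical} if $L(s,\tau,\hat\n)$ and $L(1-s,\tau,\hat\n^\vee)$ are finite at $s=0$ and at $s=1$. For the data of \cite{RZ}, our $\tau$ is theirs twisted by $\delta_P^{-1/2}$. The definition then agrees with theirs, and $r(\tau)$ is the product in \eqref{eq:RZ}.

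\begin{lemma}\label{lem:crit}
The representation $\tau$ is hyper-critical if and only if $\n^+=\n^-=0$. In that case $r(\tau_\nu)=c(\nu)$.
\end{lemma}
\begin{proof}
At $\nu=0$ the $p_\alpha$ are nonzero integers. Gamma factors have no zeros, so each orbit can be tested separately. A pair $\{\alpha,\bar\alpha\}$ passes exactly when $p_\alpha$ and $p_{\bar\alpha}$ have opposite signs. A real root passes only if $p_\alpha+\epsilon_\alpha>0$ and $-p_\alpha+\epsilon_\alpha>0$, which is impossible.
\end{proof}

\section{\bf Intertwining operators on minimal $K$-types}

The following lemma is known in substance; compare Clozel and Delorme \cite{CD}. We give a proof because we need the exact constant.

\begin{lemma}\label{lem:min}
On every minimal $K$-type of $I_P(\tau)$, the operator $T(\nu)$ is the scalar $r(\tau_\nu)$.
\end{lemma}
\begin{proof}
By (F1), $\tau$ is a quotient of a standard module $I^L_{P_0}(\sigma)$. For generic $\nu$ with large real part, $I_{P_0N}(\sigma_\nu)$ is a standard module with quotient $I_P(\tau_\nu)$. So these two have the same minimal $K$-types, each with multiplicity one. The operator $T(\nu)$ comes from the operator $I_{P_0N}(\sigma_\nu)\to I_{P_0\theta N}(\sigma_\nu)$. The latter is a product of rank-one operators $T_\beta$, and $r=\prod r_\beta$.

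On a fixed minimal $K$-type, $r_\beta^{-1}T_\beta$ is a scalar $\phi(z)$, which is rational by (F3). Let $\re z>0$. Then $T_\beta(z)$ converges, and it is a factor of the long operator at some strictly dominant exponent. By (F1) and (F3), $\phi$ has no zero or pole at $z$. Since $|\phi|$ is a nonzero constant on the imaginary axis, reflection shows that $\phi$ has no zero or pole at all. So $\phi$ is a nonzero constant.

Hence $T(\nu)$ is a constant multiple of $r(\tau_\nu)$ on this $K$-type. To find the constant, take $f$ in it with $f(1)\ne0$ and let $s\to+\infty$. Laplace's method and \eqref{eq:q} give
\[
(T(s\gamma)f)(1)\sim\prod_{\alpha\in\Phi(\n)}\Big(\frac{2\pi}{s\pair{\gamma}}\Big)^{1/2}f(1).
\]
By Stirling's formula and \eqref{eq:L}, $r(\tau_{s\gamma})$ is asymptotic to the same product. So the constant is $1$.
\end{proof}

\begin{prop}\label{prop:hol}
If $\n^-=0$ then $T(\nu)$ is holomorphic at $\nu=0$. If also $\n^+=0$, then $T(0)$ is an isomorphism.
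\end{prop}
\begin{proof}
Use the same factorization. Let $\Phi_\beta\subset\Phi(\n)$ consist of the roots whose restriction to $\h\cap\s$ is a positive multiple of $\beta$. If $\Phi_\beta$ meets $\Phi(\n^+)$, the exponent is positive on $\beta$, and $T_\beta$ converges near $\nu=0$.

Otherwise $\Phi_\beta\subset\Phi(\fc\oplus\bar\fc)$. By (F2), the two representations of the rank-one Levi subgroup that $T_\beta$ connects are irreducible at $\nu=0$. So the leading Laurent coefficient of $T_\beta$ is an isomorphism. The order of $T_\beta$ can therefore be read off on a minimal $K$-type, where it is the order of $r_\beta$. By \eqref{eq:L} this order is zero.

If $\n'=0$, all the $T_\beta$ are invertible. Then $T(0)$ is surjective, and hence bijective on each $K$-isotypic subspace.
\end{proof}

\section{\bf Main theorem}

\subsection{The exact formula}

\begin{thm}\label{thm:main}
Let $G$ be a real reductive group and $P=LN$ a parabolic subgroup. Let $\tau$ be an irreducible essentially unitary representation of $L$ with $H^\bullet(I_P(\tau))\ne0$. If $P$ is maximal, one of the following cases always applies.
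\begin{enumerate}
\item[(i)] Suppose $\tau$ is hyper-critical. Then $T(\nu)$ is holomorphic at $0$, and $T(0)$ is an isomorphism of irreducible representations. Both cochain complexes have zero differential, and every cochain $\omega$, of any degree, satisfies
\[
T(\nu)\circ\omega=\frac{L(0,\tau_\nu,\hat\n)}{L(1,\tau_\nu,\hat\n)}\;\omega .
\]
\item[(ii)] Suppose $\n^-=0$. Then $T(\nu)$ is holomorphic at $0$, and
\[
\wT(\nu)\eta=c(\nu)\prod_{\alpha\in\Phi(\n^+)}\frac{2\pi}{\pair{\Lambda+\nu/2}}\ \cdot\ \eta\wedge\e .
\]
In particular $T^\bullet$ is given by \eqref{eq:intro}.
\item[(iii)] Suppose $\n^+=0$. Then
\[
\wT(\nu)\eta=\|b'\|^2\,c(\nu)\prod_{\alpha\in\Phi(\n^-)}\frac{2\pi}{\pair{\rho_M+\nu/2}}\ \cdot\ \iota_\e\eta .
\]
\end{enumerate}
\end{thm}

In \cite{RZ} the generator $J_\chi$ is the cocycle whose value at the identity is the Kostant vector
\[
h_\chi=\big(\bw_\beta X_\beta^*\big)\otimes\dot{\underline w}_\chi v_{\underline\lambda}\in W^* .
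\]
Here the $X_\beta^*$ are dual to the vectors $\pr X_\beta$, $\beta>0$, of a Chevalley basis, and $v_{\underline\lambda}$ is a highest weight vector of $E^*$. Let $\dot w\in K$ be the pinned representative of the Weyl element that defines $T_{\rm st}$.

\begin{cor}\label{cor:sign}
The number $a$ in \eqref{eq:RZ} is $\pm1$. It is the sign determined by $\dot w\,h_\chi=a\,h_{\tilde\chi}$.
\end{cor}

\begin{cor}\label{cor:van}
Let $P$ be maximal. Suppose that $\tau$ is essentially tempered or that $G$ is complex. If $\tau$ is not hyper-critical, the leading Laurent coefficient of $T(s\gamma)$ at $s=0$ induces zero on cohomology in every degree. Thus it induces a nonzero map if and only if $\tau$ is hyper-critical.
\end{cor}

\begin{exam}\label{ex}
Let $G={\rm SL}_3(\R)$, $L={\rm GL}_2(\R)$, $E=\C$ and $\tau=\delta_P^{1/2}\,{\rm sgn}(\det)$. Then $M=L$ and $\n=\n^+$, so $\tau$ is not hyper-critical. One has $\e\neq0$, $\cH_P=\bw^\bullet\fa_L^*$ and $\cH_Q=\cH_P\wedge\e$. By (ii), $T^\bullet\eta=2\pi^2\,\eta\wedge\e$. So $T^\bullet$ is an isomorphism, in degrees $2$ and $3$.
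\end{exam}

\subsection{Strategy of the proof}
When $[\z,\n']\ne0$ we have $\e=0$, and \S\ref{ss:van} shows that $\wT=0$. When $[\z,\n']=0$, the algebra $\fu'$ is the nilradical of a $\theta$-stable parabolic subalgebra. In \S\ref{ss:red} we pass to its Levi subgroup, at the cost of the factor $c(\nu)$. The inducing representation then becomes a character, and \S\ref{ss:deg} evaluates the remaining integral.

\subsection{A vanishing result}\label{ss:van}

\begin{prop}\label{prop:van}
If $[\z,\n']\neq0$ then $kW_Q\perp W_P$ for all $k\in K$. Consequently $\wT(\nu)=0$ identically.
\end{prop}
\begin{proof}
The first assertion is symmetric in $P$ and $Q$, so assume $\n'=\n^+$. Then $W_Q\subset\bw^\bullet(\q\cap\s)\otimes E$, and $b_P$ spans $\bw^{\rm top}\pr(\fu)$. It suffices to find, for a dense set of $k$, a nonzero vector of $\pr(\fu)$ that is orthogonal to $k(\q\cap\s)$. Indeed, such a vector divides every element of $W_P$.

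Choose $z\in\z$ and $X\in\n^+$ with $[z,X]\neq0$. Let $\fu^{\rm op}=\theta\bar\fu$ be the nilradical opposite to $\fu$. For $k\in K_\C$ in the big cell write $k=u_kq_k$, with $u_k\in\exp\fu^{\rm op}$ and $q_k$ normalizing $\q$. Put $Y_k=\pr(\Ad(u_k)z)$. Since $z$ is central in $\m$,
\[
\Ad(u_k)z\in z+\fu^{\rm op},\qquad \Ad(k^{-1}u_k)z=\Ad(q_k^{-1})z\in z+\fu .
\]
As $\pr z=0$, it follows that $Y_k\in\pr(\fu^{\rm op})$ and $k^{-1}Y_k\in\pr(\fu)$. Now $\pr(\fu)$ is $B$-orthogonal to $\q\cap\s$. Hence $\bar Y_k$ lies in $\pr(\fu)$ and is orthogonal to $k(\q\cap\s)$.

The function $k\mapsto Y_k$ is rational on $K_\C$. Since $X\in\fu$ and $\theta X\in\fu^{\rm op}$, its derivative at $1$ in the direction $X+\theta X$ is $\pr[\theta X,z]\ne0$. As $K$ is connected, $Y_k\neq0$ on a dense subset of $K$. This proves the first assertion. By Lemma \ref{lem:gen}, the cocycles $\omega_\eta$ for $P$ vanish on $W_Q$, which gives the second.
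\end{proof}

\subsection{Comparison with a smaller group}\label{ss:red}
Assume now that $[\z,\n']=0$. Take $y$ in the real span of the coroots, central in $\m$ and positive on $\fu$. Put $x=y+\theta y\in i\z_0$. Then $x$ is positive on $\fu'$, negative on the opposite of $\fu'$, and zero on
\[
\g'=\m\oplus\n'\oplus\theta\n'.
\]
We use this $x$ in \eqref{eq:level}. The group $G'=Z_G(x)$ is connected, and $R'=R\cap G'$ is a parabolic subgroup of it with Levi subgroup $M$. Primes refer to $G'$.

Let $E'$ be the top $x$-eigenspace of $E$, and put $W'=\bw^\bullet\s'\otimes E'$. The largest $x$-eigenvalue on $W$ is $\kappa$, with eigenspace $W'\wedge b$. Let $D$ be the character by which $K'$ acts on $b$.

Let $X$ be a $(\g,K)$-module and $f\in X^{\fu'\cap\fk}$. The cochain on $\fu'$ that factors through $\bw^d(\fu'/\fu'\cap\fk)$ and sends $b$ to $f$ is closed. Write $[f]\in H^d(\fu',X)$ for its class. We use the same notation for $\fu_L$, with $d_L=\dim(\fu_L\cap\s)$.

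\begin{lemma}\label{lem:ell}
There are a character $\chi_L$ of $M$ with differential $\lambda_L$ and an $(\m,K_M)$-map $\ell:H^{d_L}(\fu_L,\tau)\to\chi_L$ such that $\ell[w]=t^*(w)$ for all $w\in\tau^{\fu_L\cap\fk}$.
\end{lemma}
\begin{proof}
We may replace $\tau$ by its summand $\tau_1$. By (F4a) for $L^\circ$, there is a nonzero $\m$-map $\ell$ to $\C_{\lambda_L}$, unique up to a scalar. By uniqueness it is $K_M$-equivariant for a suitable $\chi_L$. It remains to show that $[t]$ spans the $K_M^\circ$-isotypic part of type $\lambda_L$ in $H^{d_L}(\fu_L,\tau_1)$.

Use the Hochschild--Serre spectral sequence for the subalgebra $\fu_L\cap\fk$, and Kostant's theorem. A contribution from $H^j(\fu_L\cap\fk,\tau_1)$ requires a highest weight $\mu$ of $\tau_1$ with
\[
w(\mu+\rho_c)-\rho_c=\xi .
\]
Here $\rho_c$ is the half-sum for $K_L^\circ$, the Kostant representative $w$ has length $j$, and $\xi$ is a weight of $\bw^\bullet\s_L\otimes F$. Then
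\[
\mu(x)=(w^{-1}\xi)(x)+(w^{-1}\rho_c-\rho_c)(x)\le\kappa,
\]
with strict inequality if $j>0$. By \eqref{eq:level}, only $[t]$ contributes.
\end{proof}

Define the character $\chi'=\chi_L\,|\det_\fc|/\det_\fc$ of $M$, where $\det_\fc$ is the determinant of the adjoint action on $\fc$. Its differential is $\lambda+\rho(\n^+)-\rho(\n^-)$. So $I'_{R'}(\chi')$ has infinitesimal character $\Lambda-\rho(\fu')$, which lies in the good range. For $f\in I_R(\tau)^{\fu'\cap\fk}$ put
\[
(\res f)(k)=D(k)^{-1}\,t^*(f(k)),\qquad k\in K'.
\]
This is an element of $I'_{R'}(\chi')$. By Lemma \ref{lem:gen},
\begin{equation}\label{eq:resom}
\res\big(\omega_\eta(w\wedge b)\big)=\omega'_\eta(w)\qquad(w\in W'),
\end{equation}
where $\omega'_\eta$ is the cocycle for $(G',R',\chi',E')$. The spaces $\cH_R$ are the same for $G$ and $G'$.

\begin{lemma}\label{lem:inj}
Every $K$-type of $I_R(\tau)$ has level at least $\kappa$. The map $\res$ is injective on the $\fu'\cap\fk$-invariant vectors of $x$-weight $\kappa$.
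\end{lemma}
\begin{proof}
Let $Z$ be a nonzero $K$-submodule whose $x$-eigenvalues are at most $\kappa$. By Frobenius reciprocity, evaluation at $1$ gives a nonzero $K_{L_1}$-map $Z\to\tau_1$. By \eqref{eq:level} its image contains $t$. So $f\mapsto t^*(f(1))$ is nonzero on the $\kappa$-eigenspace of $Z$. This gives the first claim. If $Z$ is generated by an invariant vector of weight $\kappa$, that eigenspace is the $K'$-span of the vector. This gives the second.
\end{proof}

\begin{prop}\label{prop:red}
For all $f\in I_P(\tau)^{\fu'\cap\fk}$ one has
\[
\res(T(\nu)f)=c(\nu)\,T'(\nu)(\res f).
\]
Consequently $\wT(\nu)=c(\nu)\wT'(\nu)$.
\end{prop}
\begin{proof}
We first construct $(\g',K')$-maps
\begin{equation}\label{eq:Psi}
\Psi_R:H^d(\fu',I_R(\tau_\nu))\to I'_{R'}(\chi'_\nu),\qquad \Psi_R[f]=\res f .
\end{equation}
Put $\fc_P=\fc$ and $\fc_Q=\theta\fc$. The intersection of $\fu'$ with the Lie algebra of $R$ is $\fu_L\ltimes\fc_R$. Restrict a cochain to this subalgebra, evaluate at $1\in G$, and contract with a generator of $\bw^{\rm top}\fc_R$. This is a map of complexes, because $\fu_L\ltimes\fc_R$ acts trivially on that generator and $\fc_R$ acts trivially on $\tau$. Composing with $\ell$ gives a linear form on $H^d(\fu',I_R(\tau_\nu))$.

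The nilradical of $R'$ normalizes $\fu_L\ltimes\fc_R$. It acts trivially on the quotient $\fu_L$, on $\bw^{\rm top}\fc_R$ and on $\tau$. So it acts trivially on our linear form. The pair $(\m,K_M)$ acts on the target through
\[
\chi_L\,e^\nu\,\delta_R^{1/2}\,{\det}_{\fc_R}^{-1}=\chi'_\nu\,\delta_{R'}^{1/2}.
\]
Here we use that $\det_\fc$ and $\det_{\theta\fc}$ have the same phase. By Lemma \ref{lem:ell}, the linear form can be scaled to send $[f]$ to $t^*(f(1))$. Frobenius reciprocity now gives \eqref{eq:Psi}. Since $\cH_P\neq0$, formula \eqref{eq:resom} shows that $\Psi_P$ and $\Psi_Q$ are nonzero.

Take $\nu$ small and generic, with strictly dominant imaginary part. By (F2) all four induced representations are irreducible, and $T'(\nu)$ is an isomorphism. By (F4a),
\begin{equation}\label{eq:iso}
I_R(\tau_\nu)\simeq\cR\big(I'_{R'}(\chi'_\nu)\big).
\end{equation}
By (F4a) and Schur's lemma, the space of $(\g',K')$-maps from $H^d(\fu',I_P(\tau_\nu))$ to $I'_{Q'}(\chi'_\nu)$ has dimension at most one. Hence, for some scalar $c_1$,
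\[
\Psi_Q\circ H^d(T(\nu))=c_1\,T'(\nu)\circ\Psi_P .
\]

Evaluate this on $[f]$, where $f$ is a highest weight vector in a minimal $K$-type. By \eqref{eq:iso} and (F4b), $f$ has $x$-weight $\kappa$, and $\res f$ lies in a minimal $K'$-type. By Lemma \ref{lem:inj}, $\res f\neq0$. Lemma \ref{lem:min}, applied to $G$ and to $G'$, gives $c_1=r(\tau_\nu)/r'(\chi'_\nu)$.

Now apply (F4c) to \eqref{eq:iso}, and keep the constituents on which $\R_{>0}\subset W_\R$ has an exponent with positive imaginary part. We find that the Weil representation $\hat\n$ for $\tau_\nu$ is the sum of $\hat\n'$ for $\chi'_\nu$ and the representation induced from $\hat\fc$. By \eqref{eq:L} and \eqref{eq:c}, $c_1=c(\nu)$.

The first identity extends to all $\nu$ by meromorphic continuation. The second follows from it and \eqref{eq:resom}.
\end{proof}

\subsection{Degenerate principal series}\label{ss:deg}
We now compute $\wT'$, and drop the primes from the groups. So $L=M$, $\tau$ is a character, and $\n=\n'$. We allow all $\nu\in\fa_M^*$.

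\begin{prop}\label{prop:deg}
In this case the formulas in Theorem \ref{thm:main}{\rm(ii), (iii)} hold, with $c(\nu)=1$.
\end{prop}
\begin{proof}
Suppose first that $\n=\n^+$. Then $E=E_\lambda$ and $\tau=\lambda\,\delta_P^{1/2}\epsilon$ for a character $\epsilon$ of $\pi_0(L)$. The spaces $\cH_R$ depend only on $\epsilon$. Let $\eta^\sharp=\eta\wedge b'^*\in\bw^\bullet\s^*$, where $b'^*$ is the form dual to $b'$ on $\pr\n$. Then
\[
\omega_\eta(\xi\otimes e)(k)=\eta^\sharp(k\xi)\,(ke,v).
\]
By \eqref{eq:H} we have $\wT(\nu)=\cF(\lambda+\nu/2)$, where
\[
(\cF(\mu)\eta)(\xi)=\int_{\theta N}e^{2(\mu+\rho_P)(\sH(u))}\,\eta^\sharp(k(u)\xi)\,du .
\]

\smallskip
\emph{Step 1: $\cF(\mu)=\cF(0)/\dim E_\mu$ for each dominant algebraic character $\mu$.}
Put $I_R^\mu=I_R(\mu\,\delta_P^{1/2}\epsilon)$. Let $T^\mu$ and $\omega^\mu_\eta$ be the operator and the cocycle for these data. Define $G$-maps
\begin{align*}
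i&:I_P^\mu\to I_P^0\otimes E_\mu,&(if)(g)&=f(g)\,g^{-1}v_\mu,\\
p&:I_Q^0\otimes E_\mu\to I_Q^\mu,&(p\phi)(g)&=(g\,\phi(g),v_\mu).
\end{align*}
Since $(u^{-1}v_\mu,v_\mu)=1$ on $\theta N$, we have $T^\mu=p\circ(T^0\otimes1)\circ i$. All the integrals converge.

Regard $i\circ\omega_\eta^\mu$ as a cocycle with values in $I_P^0\otimes\End E_\mu$. Its value at $k\in K$ is that of $\omega^0_\eta$, times the orthogonal projection onto $\C k^{-1}v_\mu$. So its trace is $\omega_\eta^0$. The traceless part of $\End E_\mu$ has no trivial constituent, and $I_P^0$ has the infinitesimal character of the trivial module. By Wigner's lemma,
\[
[i\circ\omega_\eta^\mu]=[\omega_\eta^0\otimes{\rm id}]/\dim E_\mu .
\]
Applying $p\circ(T^0\otimes1)$ and then $\sK_Q$ proves Step 1.

\smallskip
\emph{Step 2: the limit of large weight.}
Let $u=\exp(-\theta X)$ with $X\in\n_0$ small. Then $k(u)=\exp(-X-\theta X+O(|X|^2))$. For $S\in\s_L$, the component of $k(u)S$ in $\s_L$ is $S+O(|X|)$. Its component in $\pr\n$ is $2\pr[S,X]+O(|X|^2)$. Hence, on $\bw^\bullet\s_L$,
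\[
\eta^\sharp\circ k(u)=2^n\,\eta\wedge\psi_X+O(|X|^{n+1}),
\]
where $\psi_X(S_1,\dots,S_n)$ is the oriented volume of $[S_1,X],\dots,[S_n,X]$.

The form $q$ of \eqref{eq:q} is a multiple of the inner product on each eigenspace of the central element of $\fl$ dual to $\gamma$. So the matrix $\vartheta$ is unchanged if we rescale to $q$-orthonormal coordinates. Put $\Delta=\prod_{\alpha\in\Phi(\n)}\pair{\gamma}$. Passing to coordinates that are orthonormal for $sq$ multiplies each of $du$ and $\psi_X$ by $s^{-n/2}\Delta^{-1/2}$. Laplace's method and \eqref{eq:wick} give
\[
\cF(s\gamma)\eta=(2\pi)^ns^{-n}\Delta^{-1}\,\eta\wedge\e+o(s^{-n})\qquad(s\to+\infty).
\]
Weyl's formula reads $\dim E_\mu=\prod_{\alpha\in\Phi(\n)}\pair{\mu+\rho}/\pair{\rho}$. Comparing with Step 1 for $\mu=s\gamma$ determines $\cF(0)$. We obtain
\begin{equation}\label{eq:F}
\cF(\mu)\eta=\prod_{\alpha\in\Phi(\n)}\frac{2\pi}{\pair{\mu+\rho}}\ \cdot\ \eta\wedge\e
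\end{equation}
for all dominant algebraic $\mu$.

Neither side of \eqref{eq:F} changes when a character of $\g$ is added to $\mu$. Choose dominant algebraic characters $\gamma_j$ that form a basis of $\fa_L^*/\fa_G^*$, and put $\mu=\lambda+\sum z_j\gamma_j$. Both sides are bounded holomorphic functions for $\re z_j>0$, by \eqref{eq:H}, and they agree at positive integers. A bounded holomorphic function on a half-plane that vanishes at all positive integers is zero. So \eqref{eq:F} holds identically, and this is (ii).

\smallskip
\emph{Step 3: the case $\n=\n^-$.}
Now $\tau\delta_P^{1/2}=\lambda\epsilon$. Formula \eqref{eq:H} for $E^*$ gives $(k(u)v,v)=e^{-\lambda(\sH(u))}$. The weight $\lambda$ therefore cancels from the integral for $\wT(\nu)$, and we may take $E=\C$ and $\tau=\delta_Q^{1/2}\epsilon$.

With respect to the $L^2$-product on $K$, the adjoint of $T(\nu)$ is the standard operator
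\[
I_Q(\tau_{\nu'})\to I_P(\tau_{\nu'}),\qquad \nu'=2\rho_P-\bar\nu .
\]
Part (ii) applies to this operator, with $P$ and $Q$ interchanged. The form $\e$ is the same, since $\theta$ replaces $\vartheta$ by $-\vartheta$. Here $\Lambda+\nu'/2=\rho_M-\bar\nu/2$. The roots of $\n_Q$ are the negatives of those of $\n$, and the longest Weyl element of $\m$ permutes the latter. So the denominator in (ii) becomes $\prod_{\alpha\in\Phi(\n)}\pair{\rho_M+\bar\nu/2}$.

Finally, the Hilbert--Schmidt product on cochains satisfies
\[
(\omega,\omega_\eta)=\|b_R\|^{-2}(\sK_R\omega,\eta),
\]
and $b_P=1$, $b_Q=b'$. Taking adjoints gives (iii).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:unmixed} gives the assertion about maximal $P$. Proposition \ref{prop:hol} gives the assertions about holomorphy and invertibility. If $[\z,\n']\ne0$, both sides of the formulas in (ii) and (iii) vanish, by Proposition \ref{prop:van} and Lemma \ref{lem:e0}. Otherwise these formulas follow from Propositions \ref{prop:red} and \ref{prop:deg}, since $\rho(\fu')$ vanishes on the coroots of $\g'$.

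In case (i), Lemma \ref{lem:crit} gives $\n'=0$ and $c(\nu)=r(\tau_\nu)$. So $G'=M$ and $T'=1$. By Lemma \ref{lem:inj} and Proposition \ref{prop:red}, $T(\nu)$ is the scalar $c(\nu)$ on all $K$-types of level $\kappa$. Every cochain takes its values in these $K$-types, because $W$ has no larger $x$-eigenvalue.

The $\kappa$-eigenspace of $W$ is now $W_R$. By Lemma \ref{lem:inj}, $\sK_R$ is therefore injective on cochains. By Lemma \ref{lem:gen} the differential is zero.

At $\nu=0$, the map $\Psi_R$ and (F4a) give a nonzero map from $I_R(\tau)$ to the irreducible module $\cR(\chi')$. The two have the same $K$-multiplicities by \eqref{eq:iso}, since these do not depend on $\nu$. So $I_R(\tau)$ is irreducible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sign}]
The operator of \cite{RZ} is $(T_{\rm st}(s_0)f)(g)=(T(0)f)(\dot w^{-1}g)$. By Theorem \ref{thm:main}(i), the cocycle $T_{\rm st}(s_0)J_\chi$ has the value $r(\tau)\,\dot wh_\chi$ at the identity. There are no nonzero coboundaries, so \eqref{eq:RZ} says that $\dot wh_\chi=a\,h_{\tilde\chi}$.

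Both $\dot w$ and $\theta$ permute the Chevalley root vectors up to sign, and $\pr\circ\,\theta=-\pr$. So $\dot w$ permutes the forms $X_\beta^*$ up to sign. Pinned representatives are multiplicative up to $2$-torsion in the torus, so $\dot w\dot{\underline w}_\chi v_{\underline\lambda}=\pm\dot{\underline w}_{\tilde\chi}v_{\underline\lambda}$. Hence $a=\pm1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:van}]
By Lemma \ref{lem:crit} we have $n>0$. If $\tau$ is essentially tempered, then $\m$ is abelian. If $G$ is complex, the centralizer of $\z$ in $\g$ is $\m$, so $[\z,\n']\ne0$. In both cases $\e=0$ by Lemma \ref{lem:e0}. By Theorem \ref{thm:main}, $\wT$ vanishes identically.
\end{proof}

\end{document}
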